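\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hmargin=1.1in, vmargin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness of multiresolution expansions]{Uniqueness of multiresolution expansions: The theorems of Cantor and de la Vall\'ee Poussin for wavelet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the uniqueness theorems of Cantor and de la Vall\'ee Poussin for every sufficiently regular multiresolution analysis of $L^2(\R^n)$, for series whose $j$-th dyadic partial sum is $o(4^j)$. The growth condition is optimal: we construct a Meyer type wavelet and a nontrivial series, with partial sums $O(4^j)$, that converges absolutely to zero everywhere. We also show that a Borel set is a set of uniqueness for series of growth $o(2^{\beta j})$, $0<\beta\le\min\{2,n\}$, if and only if its $(n-\beta)$-dimensional Hausdorff measure is $\sigma$-finite.
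\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to decide when a wavelet series, in any number of variables, is determined by its pointwise sum. We find the exact rate of growth up to which this is so for all regular wavelets, and we identify the Borel sets that may be disregarded.

Let $q_j$ be the projections of a regular multiresolution analysis (MRA) of $L^2(\R^n)$. The direct problem, that of the convergence of $q_jf$, is well understood. Kelly, Kon, and Raphael \cite{kkr} proved convergence at the Lebesgue points of $L^p$ functions. Walter \cite{walter}, in one variable, and Kostadinova and Vindas \cite{KV}, in several variables, proved convergence to the distributional point values of a tempered distribution. The converse problem is whether the values $\lim_j (q_jf)(x)$ determine $f$. For trigonometric series the answer is classical \cite[Chap.~IX]{zygmund}. By Cantor's theorem, a series that converges everywhere to zero is trivial. By de la Vall\'ee Poussin's theorem, a series that converges outside a countable set to a finite integrable function is the Fourier series of that function.

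As far as we know, the converse problem for wavelets has been solved only for Haar and spline systems. For Haar series it goes back to the 1960s, see Arutyunyan and Talalyan \cite{AT}. Plotnikov \cite{plotnikov} described, by means of Hausdorff measures, the sets of uniqueness for multiple Haar series of polynomial growth. Cantor's theorem for the piecewise linear Franklin system was proved in 2015 by Gevorkyan \cite{G1,G2}, who later obtained theorems of de la Vall\'ee Poussin type \cite{G3,G4}. Wronicz showed that convergence of a subsequence of the partial sums does not suffice \cite{W1}, but that the dyadic partial sums do if the coefficients are $o(\sqrt{k})$ \cite{W2}; this is the case $\beta=n=1$ of the growth condition below. In these systems the approximation spaces are spanned by explicit nonnegative functions. A general MRA, such as those of Daubechies or Meyer, offers no such help.

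Let the MRA be $r$-regular, with scaling function $\phi$; we allow any real $r>0$ (see Sections \ref{preli} and \ref{MRA}). A \emph{multiresolution series} is a sequence of functions $S_j=\sum_{l\in\Z^n}a_{j,l}\phi(2^j\cdot-l)$, $j\ge0$, with $a_{j,l}$ of at most polynomial growth in $l$, such that $q_jS_{j+1}=S_j$. The expansions $\{q_jf\}$ of distributions are examples. So are the partial sums
\begin{equation}\label{series}
S_j(x)=\sum_{l}c_l\,\phi(x-l)+\sum_{0\le m<j}\sum_{i,l}c^i_{m,l}\,2^{mn/2}\psi^i(2^mx-l)
\end{equation}
of series in regular wavelets $\psi^i$ of the MRA. Given $\beta>0$, we write $\{S_j\}\in\mathcal M_\beta$ if, for some $k$,
$$
\sup_{x\in\R^n}(1+|x|)^{-k}|S_j(x)|=o(2^{\beta j})\qquad\text{as }j\to\infty.
$$
This holds for \eqref{series} if the coefficients are bounded on each level and $\sup_{i,l}|c^i_{j,l}|=o(2^{(\beta-n/2)j})$. If $\beta\le n$, we call a set \emph{$\beta$-small} when its Hausdorff measure $\mathcal H^{n-\beta}$ is $\sigma$-finite. Thus the $n$-small sets are the countable ones. If $\beta>n$, only the empty set is called $\beta$-small. Our main result is the following.

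\begin{theorem}\label{main}
Let $0<\beta\le2$ and suppose that the MRA is $r$-regular for some $r>\max\{\beta,n/2\}$. Let $\{S_j\}\in\mathcal M_\beta$ and $g\in L^1_{loc}(\R^n)$. If $S_j\to g$ in measure on bounded sets, and $\sup_j|S_j(x)|<\infty$ for all $x$ outside a $\beta$-small set, then $g$ defines a distribution in $\mathcal S_r'(\R^n)$ and
$$
S_j=q_jg\qquad\text{for all }j\ge0.
$$
\end{theorem}

Call $E\subset\R^n$ a \emph{set of uniqueness} for $\mathcal M_\beta$ if the zero series is the only element of $\mathcal M_\beta$ such that $S_j(x)\to0$ for all $x\notin E$.

\begin{theorem}\label{Usets}
With $\beta$ and the MRA as in Theorem \ref{main}, a Borel set is a set of uniqueness for $\mathcal M_\beta$ if and only if it is $\beta$-small.
\end{theorem}

For tensor products of Meyer wavelets, or of sufficiently smooth Daubechies or spline wavelets \cite{dau,meyer}, these theorems apply in the whole range $0<\beta\le2$. In view of the trigonometric and Franklin systems, one might expect that no growth condition is needed when the series itself converges everywhere. This is false, and it fails exactly where Theorem \ref{main} stops.

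\begin{theorem}\label{counter}
There are an MRA of $L^2(\R)$, with real band-limited scaling function and orthonormal wavelet $\phi,\psi\in\mathcal S(\R)$, and a nontrivial series \eqref{series} that converges absolutely to zero at every point and satisfies $\|S_j\|_\infty=O(4^j)$. Such a series also exists for the associated tensor product basis of $L^2(\R^n)$, for every $n$.
\end{theorem}

Taking $\beta=n/2$, we see that the answer under the traditional hypothesis on the coefficients depends on the dimension.

\begin{corollary}
Consider series \eqref{series} with bounded coefficients and $\sup_{i,l}|c^i_{j,l}|\to0$, where $\phi,\psi^i\in\mathcal S(\R^n)$. If $n\le4$, every such series that converges to zero everywhere is trivial. If $n\ge5$, there are wavelets for which this is false.
\end{corollary}

Our approach uses orthogonality in place of positivity. By Baire's theorem the $S_j$ are bounded on a portion of the set where the distribution $f=\lim S_j$ is singular, whereas formally $\langle f,\overline{S_j}\rangle=\|S_j\|_2^2$. The idea of confronting these two facts was used by Kozma and Olevski\u{\i} \cite{KO} for subsequences of trigonometric partial sums. We combine it with a blow-up argument, which produces a nonzero distribution whose projections all vanish on its support. No such distribution exists when $\beta<2$. When $\beta=2$ a double layer on a hypersurface may have this property. We then show that the strength of the layer persists in $f$ down to arbitrarily small scales, which the condition $o(4^j)$ forbids.

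Beyond the critical growth, uniqueness depends on the MRA. We settle this range for band-limited MRA in one variable (Theorem \ref{band}). We do not know whether the growth condition can be dropped for the Daubechies wavelets, nor whether the hypothesis $r>n/2$ is needed.

The plan of the article is as follows. Section \ref{preli} introduces the spaces and some elementary estimates. Section \ref{MRA} identifies multiresolution series with distributions and studies distributions whose projections vanish on their supports. We prove Theorem \ref{main} for $\beta<2$ in Section \ref{sub} and for $\beta=2$ in Section \ref{crit}. Section \ref{sharp} contains the proofs of Theorems \ref{Usets} and \ref{counter} and treats band-limited MRA.

\section{Preliminaries}\label{preli}

In this section we fix the notation and the way in which the local size of a distribution is measured. The letters $s,t,\sigma$ stand for dyadic scales, that is, numbers $2^{-j}$ with $j\ge0$ an integer. Balls $B(x,t)$ are open. We set $w(x)=(1+|x|)^{-N}$ and $w_s=s^{-n}w(\cdot/s)$. The exponent $N\ge n+1$ is taken as large as needed, and constants may depend on it.

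For non-integer $r$, $C^r$ is the H\"older space. We use rotation invariant norms and write
$$
[\varphi]_{y,s}=\|\varphi(y+s\,\cdot)\|_{C^r(B(0,1))}.
$$
Let $\mathcal S_r=\mathcal S_r(\R^n)$ be the completion of $\mathcal D(\R^n)$ in the norms $\sup_y(1+|y|)^l[\varphi]_{y,1}$, $l\in\mathbb N$. For integer $r$ this is the space used in \cite{KV}. It is a separable Fr\'echet space, and it contains every function whose local $C^{r'}$ norms decrease rapidly for some $r'>r$. For a distribution $f$, put
$$
A_f(x,t)=\sup\{t^{-n}|\langle f,\varphi\rangle|:\ \varphi\in\mathcal D(B(x,t)),\ [\varphi]_{x,t}\le1\}.
$$
This is lower semicontinuous in $x$. Writing $\varphi=s^{-n}\int\varphi\,\chi((\cdot-y)/s)\,dy$, where $\chi\in\mathcal D(B(0,1))$ has integral one, we get
\begin{equation}\label{basic}
|\langle f,\varphi\rangle|\le C\int_{\R^n}A_f(y,s)[\varphi]_{y,s}\,dy
\end{equation}
for every scale $s$. Hence $f\in\mathcal S'_r$ if $A_f(\cdot,s)$ has polynomial growth for one $s$. Conversely, if $f\in\mathcal S_r'$, then $A_f(y,s)\le Cs^{-n-r}(1+|y|)^k$ for some $k$, and \eqref{basic} holds for all $\varphi\in\mathcal S_r$.

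Let $\mathcal P_t$ be the Poisson kernel. A nonnegative harmonic function on the upper half-space has the form $G(x,t)=ct+(\mathcal P_t*\mu)(x)$ with $c\ge0$ and $\mu\ge0$. It follows that, for $s\le t$,
\begin{equation}\label{harnack}
G(y,s)\le C\Big(\frac{t+|x-y|}{s}\Big)^{n+1}G(x,t),\qquad (w_t*G(\cdot,s))(x)\le CG(x,t).
\end{equation}
In particular $G(z,s)$ is comparable to the mean of $G(\cdot,s)$ over $B(z,s)$. Therefore, if $\Gamma$ is a bounded piece of a Lipschitz graph,
\begin{equation}\label{trace}
\int_\Gamma G(z,s)\,d\mathcal H^{n-1}(z)\le Cs^{-1}G(0,1),
\end{equation}
where $C$ depends only on $n$, the Lipschitz constant, and $\sup_\Gamma|z|$.

The next lemma is the origin of the critical exponent $2$.

\begin{lemma}\label{zeros}
Let $h\in C^r(\R^n)$ be real, compactly supported, and zero on a closed set $X$. Set $X_s=\{y:\dist(y,X)\le3s\}$. Then, as $s\to0$:
\begin{itemize}
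\item[(a)] $\sup_{y\in X_s}[h]_{y,s}\to0$, and $\int_{X_s}[h]_{y,s}\,dy=O(s^\rho)$ for every $\rho<\min\{r,2\}$.
\item[(b)] If $r>2$ and also $\nabla h=0$ on $X$, then $\int_{X_s}[h]_{y,s}\,dy=o(s^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $[h]_{y,s}\le Cs^{\min\{r,1\}}$ on $X_s$, so only the case $\rho=1+\alpha$, $0<\alpha<1$, needs proof. By Taylor's formula,
$$
|h(y)|\le[h]_{y,s}\le C(s|\nabla h(y)|+s^\rho),\qquad y\in X_s.
$$
For $\mu=2^is^\alpha$, $i\ge0$, let $Y_\mu$ be the part of $X_s$ where $\mu\le|\nabla h|<2\mu$. There $|h|\le Cs\mu$. Since $\nabla h\in C^\alpha$, on any cube of side $c\mu^{1/\alpha}$ that meets $Y_\mu$ one partial derivative of $h$ has modulus at least $c\mu$. By Fubini's theorem, $Y_\mu$ fills a fraction at most $Cs\mu^{-1/\alpha}$ of the cube. So $|Y_\mu|\le Cs\mu^{-1/\alpha}$, and the integral is at most $Cs^\rho+C\sum_\mu s^2\mu^{1-1/\alpha}\le Cs^\rho$.

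(b) Now $[h]_{y,s}\le Cs^2|\nabla^2h(y)|+Cs^{\min\{r,3\}}$ on $X_s$. Moreover $\int_{X_s}|\nabla^2h|\to\int_X|\nabla^2h|=0$, because $\nabla^2h=0$ almost everywhere on $\{\nabla h=0\}$.
\end{proof}

\section{Multiresolution series and distributions}\label{MRA}

We refer to \cite{meyer} for the basic theory of MRA. An MRA $\{V_j\}$ is \emph{$r$-regular} if it has an orthonormal scaling function $\phi\in\mathcal S_r$. Our hypotheses on $r$ are strict inequalities. Lowering $r$ slightly, we therefore assume from now on that $r>n/2$ is not an integer and that $\phi\in\mathcal S_{r'}$ for some $r'>r$. All test functions formed below from $\phi$ then belong to $\mathcal S_r$.

The projection $q_m$ has the kernel $q_m(x,y)=2^{mn}\sum_l\phi(2^mx-l)\overline{\phi(2^my-l)}$. Its transpose is $(q_m^*\varphi)(y)=\int q_m(x,y)\varphi(x)\,dx$. Both operators reproduce polynomials of degree less than $r$ \cite[Chap.~2]{meyer}, and
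\begin{equation}\label{kernel}
[q_m(x,\cdot)]_{y,s}\le Cw_s(x-y),\qquad s=2^{-m}.
\end{equation}
For $f\in\mathcal S_r'$ one sets $(q_mf)(x)=\langle f,q_m(x,\cdot)\rangle$, so that $\langle q_mf,\varphi\rangle=\langle f,q_m^*\varphi\rangle$. Applying \eqref{basic} to the coefficients $\langle f,\overline{\phi(2^m\cdot-l)}\rangle$ gives
\begin{equation}\label{SbyA}
[q_mf]_{x,s}\le C(w_s*A_f(\cdot,s))(x),\qquad s=2^{-m}.
\end{equation}
In particular we have \emph{localization} (cf. \cite[Prop.~4.1]{KV}): $q_mf\to0$ uniformly on compact sets disjoint from $\supp f$.

\begin{lemma}\label{remainder}
Let $K\subset\R^n$ and $W(y)=w(\dist(y,K)/t)$. If $[\varphi]_{y,t}\le W(y)$ for all $y$, and $s=2^{-m}\le t$, then $[\varphi-q_m^*\varphi]_{y,s}\le C(s/t)^rW(y)$ for all $y$.
\end{lemma}

\begin{proof}
Let $R$ be the difference between $\varphi$ and its Taylor polynomial of degree $\lfloor r\rfloor$ at $y$. Then $\varphi-q_m^*\varphi=R-q_m^*R$, $[R]_{y,s}\le C(s/t)^rW(y)$, and
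$$
|R(z)|\le C(|z-y|/t)^r(1+|z-y|/t)^NW(y).
$$
It remains to use \eqref{kernel} with an exponent larger than $N+r+n$.
\end{proof}

\begin{proposition}\label{distribution}
Let $\{S_j\}$ be a multiresolution series with $\int|S_j|w=O(2^{bj})$ for some $b<r$ and some $N$. Then $S_j$ converges weakly$^*$ to some $f\in\mathcal S_r'$, we have $S_j=q_jf$ for all $j$, and
\begin{equation}\label{AbyS}
A_f(x,t)\le C\sum_{m\ge j}2^{-(m-j)r}(w_t*|S_m|)(x),\qquad t=2^{-j}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\int(S_{m+1}-S_m)\varphi=\int S_{m+1}(\varphi-q_m^*\varphi)$. Summing over $m\ge j$ and using Lemma \ref{remainder}, we obtain both the convergence and \eqref{AbyS}. Letting $m\to\infty$ in $q_jS_m=S_j$ gives $q_jf=S_j$.
\end{proof}

We now come to the point where orthogonality is used in an essential way.

\begin{proposition}\label{rigid}
Let $0\le b\le2$ and $b<r$. Suppose that $u\in\mathcal S_r'$ satisfies
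$$
A_u(y,s)\le s^{-b}+G(y,s),\qquad y\in\R^n,\ s\le1/4,
$$
where $G\ge0$ is harmonic, and that $q_mu=0$ on $\supp u$ for all $m\ge0$.
\begin{itemize}
\item[(a)] If $b<2$, then $u=0$.
\item[(b)] If $b=2$ and the open set $U$ meets $\supp u$, then there are a function $h$, equal to the real or the imaginary part of some $q_mu$, and a point $y_0\in U\cap\supp(hu)$ such that $\nabla h(y_0)\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $u_m=q_mu$. By \eqref{harnack}, $\int A_u(\cdot,s)w=O(s^{-b})$. Hence $\int|u_m|w=O(2^{bm})$ by \eqref{SbyA}, and $u_m\to u$ by \eqref{basic} and Lemma \ref{remainder}. In particular \eqref{AbyS} applies to $u$.

\emph{Step 1. If $\overline{u_m}\,u=0$ on an open set $U$ for every $m$, then $u=0$ on $U$.} Suppose that $0\le a<r$ and that
\begin{equation}\label{boot}
\|A_u(\cdot,s)\|_{L^2(K)}=O(s^{-a})\qquad\text{for every compact }K\subset U.
\end{equation}
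This is true for $a=\max\{b,n/2\}$, since $G(\cdot,s)$ is $O(1)$ in $L^1(K)$ and $O(s^{-n})$ in $L^\infty(K)$. Let $0\le\chi\in\mathcal D(U)$ and $s=2^{-m}$. Because $q_m^*\overline{u_m}=\overline{u_m}$ and $\langle u,\chi\overline{u_m}\rangle=0$,
$$
\int\chi|u_m|^2=\langle u,q_m^*(\chi\overline{u_m})\rangle=\langle u,R_m\rangle,\quad R_m(y)=\int q_m(z,y)(\chi(z)-\chi(y))\overline{u_m(z)}\,dz.
$$
By \eqref{kernel} and \eqref{SbyA}, $[R_m]_{y,s}\le Cs\,(w_s*A_u(\cdot,s))(y)$. Outside any fixed neighborhood of $\supp\chi$, we have $[R_m]_{y,s}=O(s^l(1+|y|)^{-l})$ for all $l$. Since $A_u$ grows polynomially in $|y|$ and $1/s$, it follows from \eqref{basic} that
$$
\int\chi|u_m|^2\le Cs\big(1+\|A_u(\cdot,s)\|^2_{L^2(K')}\big),
$$
where $K'\subset U$ is a compact neighborhood of $\supp\chi$. Thus $\|u_m\|_{L^2(K)}=O(2^{(a-1/2)m})$ for every compact $K\subset U$. If $a<1/2$, we conclude that $u=0$ on $U$. If $a\ge1/2$, then \eqref{AbyS} and Minkowski's inequality give \eqref{boot} with $a-1/2$ in place of $a$; the values of the $u_m$ outside a neighborhood of $K$ contribute only $O(1)$ to \eqref{AbyS}. Finitely many repetitions prove the claim.

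\emph{Step 2.} Let $h$ be the real or the imaginary part of some $u_m$, and let $\varphi\in\mathcal D(\R^n)$ be real. If $b<2$, apply Lemma \ref{zeros}(a) to $h\varphi$ and $X=\supp u$. As $G(\cdot,s)$ is bounded in $L^1_{loc}$, we get
\begin{equation}\label{kill}
|\langle u,h\varphi\rangle|\le C\int_{X_s}(s^{-b}+G(y,s))[h\varphi]_{y,s}\,dy\longrightarrow0\qquad\text{as }s\to0.
\end{equation}
So $hu=0$, and Step 1 gives (a).

Suppose that (b) fails. Let $\supp\varphi\subset U$ and take now $X=\supp(h\varphi u)$. Both $h$ and $\nabla h$ vanish on $X$. Choose a smooth $\chi$ equal to $1$ near $X$, supported within distance $2s$ of $X$, and with $[\chi]_{y,s}\le C$. Then $\langle u,h\varphi\rangle=\langle u,\chi h\varphi\rangle$, so \eqref{kill} holds again, this time by Lemma \ref{zeros}(b). Hence $hu=0$ on $U$ for every $h$, and Step 1 gives a contradiction.
\end{proof}

\section{Uniqueness below the critical growth}\label{sub}

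We shall prove the following local form of Theorem \ref{main}. Note that it applies with $g=\limsup_j|S_j|$ whenever this function is integrable on $U$.

\begin{theorem}\label{local}
Let $\beta$ and the MRA be as in Theorem \ref{main}, let $\{S_j\}\in\mathcal M_\beta$, and let $f=\lim S_j\in\mathcal S_r'$. Let $U$ be a ball and $0\le g\in L^1(U)$. Suppose that $(|S_j|-g)_+\to0$ in measure on $U$, and that $\sup_j|S_j(x)|<\infty$ for all $x\in U$ outside a $\beta$-small set $E$. Then $f$ is an integrable function on $U$.
\end{theorem}

Theorem \ref{main} follows at once. Indeed, under its hypotheses we get $f\in L^1_{loc}(\R^n)$. The $q_j$ converge strongly to the identity on $L^1(\R^n)$, so localization gives $S_j\to f$ in $L^1_{loc}$. Thus $f=g$.

The proof of Theorem \ref{local} occupies this section and the next one. The lemmas of this section are valid for any $0<\beta<r$. Multiply $f$ by a test function equal to $1$ near $\overline U$. By localization, the hypotheses on $S_j=q_jf$ in $U$ are preserved. By \eqref{AbyS}, we may then assume that $A=A_f$ satisfies
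\begin{equation}\label{Omega}
A(x,t)\le\Omega(t):=\omega(t)t^{-\beta},\qquad x\in\R^n,
\end{equation}
where $\omega>0$ is nondecreasing and $\omega(t)\to0$ as $t\to0$. Note that $\Omega(s)\le(t/s)^\beta\Omega(t)$ for $s\le t$. We extend $g$ by zero.

Since $\omega(t)\to0$, a set of finite $\mathcal H^{n-\beta}$ measure can be covered by balls $B(x_i,r_i)$, with dyadic radii, for which $\sup r_i$ and $\sum_ir_i^n\Omega(r_i)$ are as small as we please. The same is then true of $E$. Fix such a cover (the empty one if $E=\emptyset$) and set
$$
v=1+g+\sum_i\Omega(r_i)\one_{B(x_i,r_i)},\qquad P(x,t)=(\mathcal P_t*v)(x)\ge1.
$$

\begin{definition}
The pair $(x,t)$ is \emph{admissible} if $|x-x_i|\ge r_i+\sqrt{r_it}$ whenever $r_i\ge t$. The \emph{singular set} $F$ consists of those $x\in U$ for which there are admissible pairs $(y_k,s_k)\to(x,0)$ with $A(y_k,s_k)/P(y_k,s_k)\to\infty$.
\end{definition}

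The set $F$ is closed in $U$. It meets none of the balls $B(x_i,r_i)$, so $F\cap E=\emptyset$. In the next lemma we cut these balls out, in the manner of Harvey and Polking \cite{HP}.

\begin{lemma}\label{off}
If $(x,t)$ is admissible and $\overline B(x,3t)\subset U\setminus F$, then $A(x,t)\le CP(x,t)$. The constant is independent of $(x,t)$ and of the cover.
\end{lemma}

\begin{proof}
If some ball has $t\le r_i\le64t$ and $|x-x_i|\le200t$, then $\Omega(t)\le C\Omega(r_i)\le CP(x,t)$ and we are done. Assume that there is none. Then all pairs $(y,s)$ with $|y-x|\le3t$ and $s\le t/4$ satisfy the admissibility inequalities for the balls with $r_i\ge t$; for $r_i>64t$ this is because $\sqrt{r_it}-\sqrt{r_is}\ge4t$. By compactness, there is also $M$ such that $A(y,s)\le MP(y,s)$ for all admissible pairs with $|y-x|\le3t$.

Let $t=2^{-j}$ and $\varphi\in\mathcal D(B(x,t))$ with $[\varphi]_{x,t}\le1$. For $k>j$, consider the balls with $r_i=2^{-k}$. Choose $0\le\chi_k\le1$, equal to $1$ on the union of the corresponding $B(x_i,3r_i)$, zero outside the union of the $B(x_i,5r_i)$, and with $|\partial^\alpha\chi_k|\le C_\alpha2^{k|\alpha|}$. Put $\varphi_m=\varphi\prod_{j<k\le m}(1-\chi_k)$. Leibniz's rule gives $[\varphi_m]_{y,2^{-m}}\le C$. We apply \eqref{basic} at scale $2^{-k}$ to each difference $\varphi_{k-1}-\varphi_k=\varphi_{k-1}\chi_k$ and obtain
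\begin{equation}\label{cut}
|\langle f,\varphi-\varphi_m\rangle|\le C\sum_{B(x_i,r_i)\subset B(x,4t)}r_i^n\Omega(r_i)\le Ct^nP(x,t).
\end{equation}

Fix $l\ge2$ and let $s=2^{-m-l}$. Set $K_m=\supp\varphi_m$ and $W_m(y)=w(2^m\dist(y,K_m))$. Let $Y_m$ be the set of $y$ such that $|y-x|>3t$ or $(y,s)$ is not admissible. We claim that
$$
\varepsilon_m:=\Omega(s)\int_{Y_m}W_m\longrightarrow0\qquad\text{as }m\to\infty.
$$
The region $|y-x|>3t$ contributes $O(2^{m(\beta-N)})$. Any other $y\in Y_m$ lies in some $B(x_i,2r_i)$ with $s\le r_i<t$. If $r_i\ge2^{-m}$, then $\dist(y,K_m)\ge r_i$. So in all cases $W_m(y)\le(2^mr_i)^{-N}$. These points therefore contribute at most $C_l\sum_{r_i\ge s}r_i^n\Omega(r_i)(s/r_i)^{N-\beta}$, which tends to zero by dominated convergence.

We have $A(\cdot,s)\le MP(\cdot,s)+\Omega(s)\one_{Y_m}$. By \eqref{SbyA} and \eqref{harnack}, on $K_m$ the function $|S_{m+l}|$ is at most $CMP(\cdot,s)$ plus a function with integral $O(\varepsilon_m)$. Since $P(\cdot,s)\to v$ in $L^1_{loc}$, the functions $S_{m+l}\one_{K_m}$ are uniformly integrable. The hypothesis on $g$ then yields
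$$
\limsup_{m\to\infty}\Big|\int S_{m+l}\,\varphi_m\Big|\le\int_{B(x,t)}g\le Ct^nP(x,t).
$$
On the other hand, by \eqref{basic} and Lemma \ref{remainder},
$$
|\langle f-S_{m+l},\varphi_m\rangle|\le C2^{-lr}\int A(y,s)W_m(y)\,dy\le C2^{-lr}\big(Mt^nP(x,t)+\varepsilon_m\big).
$$
Combine these two estimates with \eqref{cut}, let $m\to\infty$, and then let $l\to\infty$.
\end{proof}

Suppose that $F$ is empty for every choice of the cover. Given $\overline B(x,3t)\subset U$, use covers with all $r_i<t$ and with $\sum r_i^n\Omega(r_i)\to0$. Lemma \ref{off} gives $A(x,t)\le C(\mathcal P_t*(1+g))(x)$. Letting $s\to0$ in \eqref{basic}, we get $|\langle f,\varphi\rangle|\le C\int(1+g)|\varphi|$ for $\varphi\in\mathcal D(U)$, and hence $f\in L^1(U)$.

\emph{From now on we fix a cover for which $F\neq\emptyset$, and we look for a contradiction.} The $S_j$ are continuous and pointwise bounded on $F$. By Baire's theorem there are $x_*\in F$, $0<r_*<1$, and $N_0$ such that $\overline B(x_*,4r_*)\subset U$ and
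\begin{equation}\label{baire}
|S_j|\le N_0\quad\text{on }F_*:=F\cap\overline B(x_*,4r_*),\qquad j\ge0.
\end{equation}
Let $\mathcal T$ be the set of admissible pairs $(x,t)$ with $|x-x_*|+\sqrt t\le r_*$. For $M\ge1$ put
$$
\Lambda_M=\sup_{(x,t)\in\mathcal T}t^\beta\big(A(x,t)-MP(x,t)\big).
$$
This is finite by \eqref{Omega}, and it is positive because $x_*\in F$.

\begin{lemma}\label{master}
Let $p=3n+2+2\beta$. Let $(x,t)\in\mathcal T$, $y\in\R^n$, $s\le t/4$, and $Z=(t+|x-y|)/s$.
\begin{itemize}
\item[(a)] If $(y,s)\notin\mathcal T$, then $\Omega(s)\le CZ^pP(x,t)$.
\item[(b)] For all $M\ge1$, with $C$ independent of $M$,
$$
A(y,s)\le\big(\Lambda_Ms^{-\beta}+MP(y,s)\big)\one_{\{\dist(y,F_*)\le3s\}}+CZ^pP(x,t).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|y-x_*|+\sqrt s>r_*$, then $|x-y|\ge\sqrt t-\sqrt s\ge\sqrt s$, and so $\Omega(s)\le Cs^{-\beta}\le CZ^{2\beta}$. Otherwise there is $i$ with $r_i\ge s$ and $|y-x_i|<r_i+\sqrt{r_is}$. If $r_i\ge t$, the admissibility of $(x,t)$ gives $|x-y|\ge\sqrt{r_it}/2$. Thus $r_i\le4Z^2s$ in all cases, and $B(x_i,r_i)\subset B(x,CZ^2t)$. Consequently
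$$
P(x,t)\ge c\,\Omega(r_i)(r_i/t)^nZ^{-2(n+1)}\ge c\,\Omega(s)Z^{-2\beta-n-2(n+1)}.
$$

(b) By (a) we may assume that $(y,s)\in\mathcal T$. If $\dist(y,F_*)\le3s$, use the definition of $\Lambda_M$. If not, then $\overline B(y,3s)\subset U\setminus F$, and we use Lemma \ref{off} and \eqref{harnack}.
\end{proof}

We can now blow up. Let $M_k\ge1$ and $(x_k,t_k)\in\mathcal T$, and let $a_k$ be a point of $t_k\Z^n$ nearest to $x_k$. (The centers of the covering balls will not appear again.) Define
\begin{gather*}
H_k=\Lambda_{M_k}t_k^{-\beta}+M_kP(x_k,t_k),\qquad \lambda_k=\Lambda_{M_k}t_k^{-\beta}/H_k,\qquad F_k=(F_*-a_k)/t_k,\\
f_k=f(a_k+t_k\,\cdot)/H_k,\qquad G_k(y,s)=M_kP(a_k+t_ky,t_ks)/H_k.
\end{gather*}
The choice of $a_k$ ensures that $q_mf_k$ is the corresponding rescaling of one of the $S_j$. Hence
\begin{equation}\label{smallonF}
|q_mf_k|\le N_0/H_k\quad\text{on }F_k,\qquad m\ge0.
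\end{equation}

\begin{lemma}\label{blow}
Suppose that $P(x_k,t_k)/H_k\to0$. Along a subsequence, $f_k\to u$ weakly$^*$ in $\mathcal S_r'$, $\lambda_k\to\lambda\in[0,1]$, and $G_k$ converges locally uniformly to a harmonic function $G\ge0$. Moreover:
\begin{itemize}
\item[(a)] $A_u(y,s)\le\lambda s^{-\beta}+G(y,s)$ for $s\le1/4$.
\item[(b)] For each $m$, the $q_mf_k$ are locally bounded in $C^r$ and tend to $q_mu$ locally in $C^{\lfloor r\rfloor}$.
\item[(c)] If $y\in\supp u$, then $\dist(y,F_k)\to0$ and $(q_mu)(y)=0$ for all $m\ge0$.
\item[(d)] If $A(x_k,t_k)\ge H_k/2$ for all $k$, then $u\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_k(0,1)\le C$. By Lemma \ref{master}(b) there are $\varepsilon_k\to0$ such that, for $s\le1/4$,
\begin{equation}\label{Ak}
A_{f_k}(y,s)\le\big(\lambda_ks^{-\beta}+G_k(y,s)\big)\one_{\{\dist(y,F_k)\le3s\}}+\varepsilon_k\big((1+|y|)/s\big)^p.
\end{equation}
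So $\{f_k\}$ is equicontinuous on $\mathcal S_r$. The subsequence exists by separability and Harnack's theorem, and (a) follows. Part (b) follows from \eqref{SbyA} and the Arzel\`a--Ascoli theorem. If $\dist(y,F_k)$ does not tend to zero, \eqref{Ak} shows that $u$ vanishes near $y$. Since $H_k\to\infty$, this together with (b) and \eqref{smallonF} gives (c).

In case (d) there are test functions $\varphi_k$, bounded in $C^r$ and supported in a fixed ball, with $|\langle f_k,\varphi_k\rangle|\ge1/3$. By \eqref{basic}, \eqref{harnack}, \eqref{Ak}, and Lemma \ref{remainder},
$$
\limsup_{k\to\infty}|\langle f_k-q_mf_k,\varphi_k\rangle|\le C2^{-m(r-\beta)}.
$$
If $u$ were zero, (b) would give $\langle q_mf_k,\varphi_k\rangle\to0$ for each $m$. This is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\beta<2$]
Take $M_k=k$ and choose $(x_k,t_k)\in\mathcal T$ with
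\begin{equation}\label{extremal}
t_k^\beta\big(A(x_k,t_k)-kP(x_k,t_k)\big)\ge\Lambda_k/2.
\end{equation}
Then $A(x_k,t_k)\ge H_k/2$ and $P(x_k,t_k)/H_k\le1/k$. Lemma \ref{blow} gives $u\ne0$, contrary to Proposition \ref{rigid}(a).
\end{proof}

\section{Uniqueness at the critical growth}\label{crit}

Throughout this section $\beta=2<r$, and we keep the notation and assumptions of Section \ref{sub}. We first build test functions that measure the strength of a double layer and satisfy an exact averaging identity.

Write $y=(y',y_n)$. Let $\vartheta$ be a smooth radial probability density on $\R^{n-1}$, positive exactly on the open unit ball, and let $\vartheta_s=s^{1-n}\vartheta(\cdot/s)$. The infinite convolution $\eta_t=\vartheta_{t/2}*\vartheta_{t/4}*\cdots$ is a smooth radial probability density supported in $\{|z|\le t\}$, and $\eta_t=t^{1-n}\eta_1(\cdot/t)$. For $s<t$,
\begin{equation}\label{semigroup}
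\eta_t=\varrho_{t,s}*\eta_s,\qquad\varrho_{t,s}=\vartheta_{t/2}*\dots*\vartheta_s.
\end{equation}
The probability density $\varrho_{t,s}$ is continuous, at most $Ct^{1-n}$, and positive exactly on $\{|z|<t-s\}$. If $n=1$, then $\R^{n-1}$ is a point of mass one and all these functions are $1$. Fix an even $\zeta\in\mathcal D(-4,4)$ equal to $1$ on $[-3,3]$. For a unit vector $e$, set
$$
\Psi_{x,t,e}(x+R^{-1}y)=y_n\,\zeta(y_n/t)\,\eta_t(y'),
$$
where $R$ is any orthogonal map with $Re=e_n$. This function is supported in $B(x,5t)$, and $\Psi_{x,t,-e}=-\Psi_{x,t,e}$. Given a real function $h$, we write $e_h=\nabla h/|\nabla h|$.

\begin{lemma}\label{layer}
Let $u$, $G$, $h$, and $y_0$ be as in Proposition \ref{rigid}(b). There are $\kappa,C>0$ and a compact set $\Gamma\subset\{h=0,\ \nabla h\neq0\}$ such that, for every small $s$, some $z\in\Gamma$ satisfies
$$
|\langle u,\Psi_{z,s,e_h(z)}\rangle|\ge3\kappa\qquad\text{and}\qquad G(z,s)\le C/s.
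$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the zero set of $h$ in a small closed ball about $y_0$. It is a $C^r$ graph and contains the part of $\supp u$ in that ball. Choose a test function $\varphi$ supported inside the ball with $\langle u,h\varphi\rangle\ne0$, and put
$$
\Phi_s=\int_\Gamma\varphi(z)|\nabla h(z)|\,\Psi_{z,s,e_h(z)}\,d\mathcal H^{n-1}(z)=\int_\Gamma T_z\,\theta_{z,s}\,d\mathcal H^{n-1}(z).
$$
Here $T_z(x)=\varphi(z)\nabla h(z)\cdot(x-z)$ is the first order Taylor polynomial of $h\varphi$ at $z$, and $\theta_{z,s}$ is the product of the factors $\zeta$ and $\eta_s$ in $\Psi_{z,s,e_h(z)}$.

Let $y$ be within $10s$ of $\supp\varphi$ and within $s$ of a point $z_1\in\Gamma$. Only points $z$ with $|z-z_1|\le7s$ contribute to $\Phi_s$ on $B(y,s)$, and for them $[T_z-h\varphi]_{y,s}=O(s^2)$. On this part of $\Gamma$, the height over the tangent plane at $z_1$ is $O(s^2)$ and the normal varies by $O(s)$. Replacing $\Gamma$ by that plane, we find that $[1-\int_\Gamma\theta_{z,s}\,d\mathcal H^{n-1}(z)]_{y,s}=O(s)$. As $[h\varphi]_{y,s}=O(s)$, it follows that $[\Phi_s-h\varphi]_{y,s}=O(s^2)$. No other $y$ contributes to \eqref{basic}, and these $y$ form a set of measure $O(s)$. Hence $\langle u,\Phi_s-h\varphi\rangle=O(s)$.

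The integral of $|\langle u,\Psi_{z,s,e_h(z)}\rangle|$ over $\Gamma$ is thus bounded below for small $s$, while that of $1+sG(z,s)$ is bounded above, by \eqref{trace}. So, for some $\kappa>0$ independent of $s$, there is $z\in\Gamma$ with
$$
3\kappa(1+sG(z,s))\le|\langle u,\Psi_{z,s,e_h(z)}\rangle|\le C(1+s^2G(z,s)).
$$
The last inequality comes from \eqref{basic} and \eqref{harnack}. Both assertions follow.
\end{proof}

Set $\nu=6p$, with $p$ from Lemma \ref{master}, and let $0<d\le1$. We say that a set $X$ is \emph{$d$-flat at $(x,t,e)$} if there is a smooth $\gamma:\R^{n-1}\to\R$ with $\gamma(0)=0$ and $\|\nabla\gamma\|_{C^{r-1}(\R^{n-1})}\le d$ such that
$$
|y_n-\gamma(y')|\le d^\nu\qquad\text{whenever }|y|\le1/d\text{ and }x+tR^{-1}y\in X.
$$

\begin{lemma}\label{flat}
For every $L$ there is $c_L>0$ with the following property. Let $h$ be real, with $h(z)=0$, $|\nabla h(z)|\ge1/L$, and $[h]_{z,1}\le L$. If $s\le c_Ld^2$ and $|h|\le c_Lsd^\nu$ on $X\cap B(z,1)$, then $X$ is $d$-flat at $(z,s,e_h(z))$.
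\end{lemma}

\begin{proof}
All constants depend on $L$. By the implicit function theorem, in a ball of fixed radius about $z$ the zero set of $h$ is the graph, over its tangent plane at $z$, of a function $\gamma_0$ with $\|\gamma_0\|_{C^r}\le C$. There $X$ lies within $Cc_Lsd^\nu$ of the graph. Put $\gamma(y')=\chi(d\,y')\gamma_0(sy')/s$, where $\chi$ is a fixed test function equal to $1$ on the unit ball. Since $\gamma_0$ vanishes to second order at $0$, we have $\|\nabla\gamma\|_{C^{r-1}}\le Cs/d$. For small $c_L$, both required inequalities hold with room to spare. We may thus mollify $\gamma$ slightly and subtract its value at $0$.
\end{proof}

\begin{definition}
A \emph{configuration} is a tuple $(M,x,t,e,d)$, with $M\ge1$ and $0<d\le1/100$, such that $(x,t)\in\mathcal T$, the set $F_*$ is $d$-flat at $(x,t,e)$, and
\begin{equation}\label{config}
t^2MP(x,t)\le\Lambda_Md^\nu,\qquad t^2N_0\le\Lambda_Md^{\nu+5}.
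\end{equation}
Its \emph{strength} is $\Theta(x,t,e)=|\langle f,\Psi_{x,t,e}\rangle|/\Lambda_M$.
\end{definition}

When working with one configuration we use \emph{normalized coordinates}. That is, we replace $f$ by $t^2f(x+tR^{-1}\cdot)/\Lambda_M$ and transform $F_*$ and $\mathcal T$ accordingly, keeping their names. Then $(x,t,e)$ becomes $(0,1,e_n)$, and the strength at any other place becomes $\Theta(z,s,e')=|\langle f,\Psi_{z,s,e'}\rangle|$. The function $t^2MP/\Lambda_M$ becomes a harmonic function $G$ with $G(0,1)\le d^\nu$. By Lemma \ref{master}(b), \eqref{harnack}, and the choice of $\nu$,
\begin{equation}\label{E}
A(y,\sigma)\le\sigma^{-2}\one_{\{\dist(y,F_*)\le3\sigma\}}+Cd,\qquad|y|\le20,\quad d^5\le\sigma\le1/4.
\end{equation}
Here and below, constants do not depend on the configuration. Let $|z|\le3$ and $d^4\le s\le1$. Taking $\sigma=s/4$, we obtain
\begin{equation}\label{size}
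|\langle f,\varphi\rangle|\le Cs^{n-2}\sup_y[\varphi]_{y,s},\qquad\varphi\in\mathcal D(B(z,8s)).
\end{equation}
In particular $\Theta(z,s,e')\le C_0$ for a fixed constant $C_0\geq 1$. Lemma \ref{master}(a) and \eqref{Omega} give
\begin{equation}\label{inT}
\Theta(z,s,e')\le Cd\qquad\text{if }s\le1/4\text{ and }(z,s)\notin\mathcal T.
\end{equation}
For $z\in\R^{n-1}$ we write $\bar z=(z,\gamma(z))$ and $\Theta(\bar z,s)=\Theta(\bar z,s,e_n)$. It is essential that no constant factor is lost in the next inequality.

\begin{lemma}\label{average}
For every configuration, if $|z_1|\le1$ and $d^4\le s<s_1\le1$, then
$$
\Theta(\bar z_1,s_1)\le\int_{\R^{n-1}}\varrho_{s_1,s}(z-z_1)\,\Theta(\bar z,s)\,dz+Cd.
$$
\end{lemma}

\begin{proof}
Let $\ell(y)=y_n-\gamma(y')$ and $\widetilde\Psi_{z,s}(y)=\ell(y)\zeta(\ell(y)/s)\eta_s(y'-z)$. The function $(\gamma(z+s\,\cdot)-\gamma(z))/s$ is $O(d)$ in $C^r$ on bounded sets. Therefore $[\widetilde\Psi_{z,s}-\Psi_{\bar z,s,e_n}]_{y,s}\le Cds^{2-n}$, and \eqref{size} gives $|\langle f,\widetilde\Psi_{z,s}\rangle|=\Theta(\bar z,s)+O(d)$ for $|z|\le2$. The same holds at scale $s_1$. By \eqref{semigroup},
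$$
\varphi:=\widetilde\Psi_{z_1,s_1}-\int\varrho_{s_1,s}(z-z_1)\widetilde\Psi_{z,s}\,dz=\eta_{s_1}(y'-z_1)\,\ell\,\big(\zeta(\ell/s_1)-\zeta(\ell/s)\big).
$$
This function vanishes where $|\ell|\le3s$, hence within distance $s$ of $F_*$. It is supported in $B(\bar z_1,8s_1)$, and $[\varphi]_{y,s}\le Cs_1^{2-n}$. So \eqref{basic} and \eqref{E}, with $\sigma=s/4$, give $|\langle f,\varphi\rangle|\le Cd$.
\end{proof}

Flatness deteriorates as the scale decreases. The next lemma provides a place where it can be restored.

\begin{lemma}\label{renew}
For every $\kappa>0$ there is $L\ge1$ with the following property. For any configuration with $d\le1/L$ and strength at least $\kappa$ there are, in normalized coordinates, a real function $h$ and a point $z_0\in\R^{n-1}$ such that
$$
\|h\|_{C^r(B(0,5))}\le L,\quad|h|\le d^{\nu+5}\text{ on }F_*,\quad|z_0|\le1-1/L,\quad|\nabla h(z_0,0)|\ge1/L.
$$
\end{lemma}

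\begin{proof}
Suppose that $(M_k,x_k,t_k,e_k,d_k)$ is a counterexample for $L=k$. By \eqref{config}, Lemma \ref{blow} applies and $\lambda_k\to1$. The coordinates of that lemma differ from the normalized ones by isometries, which we may assume to converge. In the limiting normalized coordinates, $|\langle u,\Psi_{0,1,e_n}\rangle|\ge\kappa$. Since $\Psi_{0,1,e_n}$ is a limit of test functions supported in the open cylinder $\{|y'|<1\}$, that cylinder meets $\supp u$. By flatness and Lemma \ref{blow}(c), $\supp u\subset\{y_n=0\}$.

Proposition \ref{rigid}(b) now gives $m$ and a point $(z_0,0)$, $|z_0|<1$, at which the real or the imaginary part of $q_mu$ has nonzero gradient. Let $h_k$ be the same part of $q_mf_k/\lambda_k$. By \eqref{smallonF} and \eqref{config}, $|h_k|\le d_k^{\nu+5}$ on $F_k$. By Lemma \ref{blow}(b), $h_k$ has the other required properties for large $k$, with $L$ independent of $k$. This is a contradiction.
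\end{proof}

\begin{proposition}\label{step}
Let $\kappa>0$. There are $c\in(0,1)$ and $d_0\in(0,1/100]$ for which the following holds. Put $\Pi(d)=C_0(d/d_0)^c$, and call $\Theta(x,t,e)-\Pi(d)$ the \emph{value} of a configuration. If $(M,x,t,e,d)$ is a configuration with $d\le d_0$ and value $J\ge\kappa$, then there is a configuration $(M,x',t',e',d')$ with $t'\le t/4$, $d'\le d_0$, and value at least $J$.
\end{proposition}

\begin{proof}
We use normalized coordinates. Constants may depend on $\kappa$, but not on $c$ or $d_0$, and $d_0$ is assumed small. Take $L$, $h$, and $z_0$ from Lemma \ref{renew}. Fix a dyadic $s_0\le1/(4L)$, depending only on $L$, so small that $|\nabla h|\ge1/(2L)$ on $B((z_0,0),4s_0)$. Suppose that the required configuration does not exist.

We first note a consequence. Let $|x'|\le3$ and $d^4\le s\le1/4$, and suppose that $(M,x',s,e',d')$ satisfies the flatness condition and \eqref{config}. Then
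\begin{equation}\label{noconfig}
\Theta(x',s,e')\le J+\Pi(d').
\end{equation}
This is clear if $d'>d_0$, for then $\Pi(d')>C_0$. It is also clear if the strength is at most $\kappa$. Otherwise $(x',s)\in\mathcal T$ by \eqref{inT}, so we have a configuration and \eqref{noconfig} follows from our assumption.

\emph{Step 1: a short descent.} Let $|z|\le1$. Using the graph of $(\gamma(z+s_0\,\cdot)-\gamma(z))/s_0$ and \eqref{harnack}, we see that flatness and \eqref{config} hold at $(\bar z,s_0,e_n)$ with $d'=C_1d$, where $C_1\geq 1$ depends only on $s_0$. Thus
\begin{equation}\label{short}
\Theta(\bar z,s_0)\le J+\Pi(C_1d),\qquad|z|\le1.
\end{equation}

\emph{Step 2: a long descent near $z_0$.} Choose the dyadic scale $s$ with $d^3/2<s\le d^3$, and put $d_1=d^{1+1/\nu}$. We claim that
\begin{equation}\label{long}
\Theta(\bar z,s)\le J+\Pi(d_1)+Cd\qquad\text{if }|z-z_0|\le2s_0\text{ and }s^2G(\bar z,s)\le d^{\nu+2}.
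\end{equation}
We may assume that $\Theta(\bar z,s)>\kappa$. Let us show that the zero set of $h$ then nearly coincides with the graph of $\gamma$ near $\bar z$. Write $e_h(\bar z)=(\alpha,\alpha_n)$ with $\alpha\in\R^{n-1}$, and set
$$
\tau=\frac{h(\bar z)}{s|\nabla h(\bar z)|},\qquad a=|\alpha|+|\tau|.
$$
Take $\sigma$ dyadic with $ds/2<\sigma\le ds$, and let $Y$ be the set of $y\in B(\bar z,6s)$ with $\dist(y,F_*)\le3\sigma$. Let $y=\bar z+s\xi\in Y$. Flatness gives $|\xi_n|\le Cd$. Taylor's formula and the bound for $h$ on $F_*$ give $|\tau+e_h(\bar z)\cdot\xi|\le Cd$. Hence
$$
|\xi|\le6,\qquad|\xi_n|\le Cd,\qquad|\tau+\alpha\cdot\xi'|\le Cd.
$$
It follows that $a|Y|\le Cd^2s^n$. Indeed, if $a$ is at most a large constant times $d$, the first two inequalities suffice. Otherwise $Y$ is empty unless $|\alpha|\ge a/14$, and then $\xi'$ lies in a slab of width $Cd/a$. On $Y$ we have $[\Psi_{\bar z,s,e_n}]_{y,\sigma}\le Cds^{2-n}$. So \eqref{basic} and \eqref{E} yield
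$$
\kappa<\Theta(\bar z,s)\le C\sigma^{-2}ds^{2-n}|Y|+Cd\le Cd^{-1}s^{-n}|Y|+Cd.
$$
Thus $|Y|\ge ds^n/C$, and therefore $a\le Cd$.

Consequently $h$ has a zero $x'$ with $|x'-\bar z|\le Cds$, and $e'=e_h(x')$ is within $Cd$ of $e_n$ or of $-e_n$. By \eqref{size},
$$
|\Theta(x',s,e')-\Theta(\bar z,s)|\le Cd.
$$
As $d\to0$ we have $s=o(d_1^2)$ and $d^{\nu+5}=o(sd_1^\nu)$. So $F_*$ is $d_1$-flat at $(x',s,e')$, by Lemma \ref{flat}. The conditions \eqref{config} hold there too, because
$$
s^2G(x',s)\le Cd^{\nu+2}\le d_1^\nu\qquad\text{and}\qquad s^2d^{\nu+5}\le d^{\nu+11}\le d_1^{\nu+5}.
$$
Now \eqref{noconfig} gives \eqref{long}.

\emph{Step 3: averaging.} By \eqref{trace}, $\int_{|z|\le1}s^2G(\bar z,s)\,dz\le Cd^{\nu+3}$. The condition on $G$ in \eqref{long} thus fails only on a set of measure $O(d)$, and on that set $\Theta(\bar z,s)\le C_0$. Lemma \ref{average} with $s_1=s_0$ gives
\begin{equation}\label{better}
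\Theta(\bar z,s_0)\le J+\Pi(d_1)+Cd,\qquad|z-z_0|\le s_0.
\end{equation}
The integral of $\varrho_{1,s_0}$ over $\{|z-z_0|\le s_0\}$ is at least some $p_0\in(0,1)$ that depends only on $L$. Apply Lemma \ref{average} again, from scale $1$ to scale $s_0$, and use \eqref{short} and \eqref{better}. We get
$$
J+\Pi(d)=\Theta(0,1)\le J+(1-p_0)\Pi(C_1d)+\Pi(d_1)+Cd.
$$
Since $d/\Pi(d)\le d_0$, this implies that
$$
1\le(1-p_0)C_1^c+d_0^{c/\nu}+Cd_0.
$$
Choose first $c$ so that $(1-p_0)C_1^c<1$, and then $d_0$ small enough. The inequality is then false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\beta=2$]
Apply Lemma \ref{blow} to the sequence \eqref{extremal}. Then $u\ne0$. Also $\lambda>0$, for otherwise Proposition \ref{rigid}(a) would apply with $b=0$. Take $h$ from Proposition \ref{rigid}(b), and let $h_k$ be the corresponding real or imaginary part of $q_mf_k$. Take $\kappa$ and $\Gamma$ from Lemma \ref{layer}, and then $c$ and $d_0$ from Proposition \ref{step}. Fix $d\le d_0$ with $\Pi(d)\le\kappa$.

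By Lemma \ref{blow}(b) there is $L$ such that $|\nabla h_k(y)|\ge1/L$ and $[h_k]_{y,1}\le L$ for $y$ near $\Gamma$ and $k$ large. Fix $s\le\min\{c_Ld^2,1/4\}$ so small that the point $z$ of Lemma \ref{layer} satisfies $s^2G(z,s)<\lambda d^\nu$. There are zeros $z_k\to z$ of $h_k$, and $e_k:=e_{h_k}(z_k)\to e_h(z)$. We claim that
$$
(k,\ a_k+t_kz_k,\ t_ks,\ e_k,\ d)
$$
is a configuration of strength at least $2\kappa$ when $k$ is large. Its strength is $|\langle f_k,\Psi_{z_k,s,e_k}\rangle|/\lambda_k$, whose limit is at least $3\kappa$. Flatness follows from Lemma \ref{flat} and \eqref{smallonF}, since $H_k\to\infty$. The conditions \eqref{config} read $s^2G_k(z_k,s)\le\lambda_kd^\nu$ and $s^2N_0/H_k\le\lambda_kd^{\nu+5}$, and so they hold eventually. Finally, if $(a_k+t_kz_k,t_ks)\notin\mathcal T$ for infinitely many $k$, then $\Omega(t_ks)/H_k\to0$ along them by Lemma \ref{master}(a), and the strength would tend to zero.

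Fix such a $k$. The configuration has value at least $\kappa$. Iterating Proposition \ref{step}, we obtain configurations with $M=k$, with scales $t\to0$, and with strength at least $\kappa$. But \eqref{basic} and \eqref{Omega} give $\Theta(x,t,e)\le C\omega(t)/\Lambda_k\to0$. This contradiction completes the proof of Theorem \ref{local}, and with it that of Theorem \ref{main}.
\end{proof}

\section{Sets of uniqueness and the failure of Cantor's theorem}\label{sharp}

We finally show that neither the exceptional sets nor the growth in Theorem \ref{main} can be enlarged.

\begin{proof}[Proof of Theorem \ref{Usets}]
A $\beta$-small set has Lebesgue measure zero, so it is a set of uniqueness by Theorem \ref{main}. Conversely, let $E$ be a Borel set that is not $\beta$-small. We claim that some probability measure $\mu$ with compact support in $E$ satisfies
$$
\sup_y\mu(B(y,t))=o(t^{n-\beta})\qquad\text{as }t\to0.
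$$
If $\beta>n$, take a point mass. If $\beta=n$, then $E$ contains a Cantor set, and we take a non-atomic measure on it. If $\beta<n$, we use two classical facts. An analytic set that is not $\sigma$-finite for $\mathcal H^{n-\beta}$ has positive Hausdorff measure for some gauge function $h(t)=o(t^{n-\beta})$ \cite{rogers,SS}. By Frostman's lemma for analytic sets \cite[Chap.~II]{carleson}, it then has a compact subset carrying a probability measure with $\mu(B(y,t))\le Ch(t)$.

By \eqref{kernel}, $\|q_j\mu\|_\infty\le C2^{jn}\sup_y\mu(B(y,2^{-j}))=o(2^{\beta j})$. The series $\{q_j\mu\}$ is not zero, because $q_j\mu\to\mu$. By localization, it converges to zero outside $E$.
\end{proof}

We now take $n=1$ and $\widehat\phi(\xi)=\int\phi(x)e^{-2\pi ix\xi}dx$. Recall Meyer's construction \cite{dau,meyer}: any $\phi$ such that
\begin{equation}\label{meyer}
\widehat\phi\in C^\infty(\R),\qquad\supp\widehat\phi\subset[-2/3,2/3],\qquad\sum_{l\in\Z}|\widehat\phi(\xi+l)|^2=1
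\end{equation}
is a scaling function of an MRA. The refinement equation holds because $|\widehat\phi|=1$ on $[-1/3,1/3]$, which contains the support of $\widehat\phi(2\,\cdot)$. We shall use a scaling function that is both orthonormal and interpolating, a class studied by Xia and Zhang \cite{XZ}.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\theta$ be a smooth odd real function with $\theta=0$ on $[0,1/3]$, $\theta=\pi$ on $[2/3,\infty)$, and $\theta(\xi)+\theta(1-\xi)=\pi$ on $[0,1]$. Such functions form a convex set. It contains elements equal to $\pi/2$ on most of $[1/3,1/2]$, and elements equal to $-\pi/2$ on most of that interval. By the intermediate value theorem we can choose $\theta$ with $\int_0^1\sin\theta=0$. Define a real $\phi\in\mathcal S(\R)$ by
$$
\widehat\phi=\tfrac12(1+e^{i\theta}).
$$
For $\xi\in[0,1]$ we have $\widehat\phi(\xi-1)=\frac12(1-e^{i\theta(\xi)})$. Hence \eqref{meyer} holds, and also $\sum_l\widehat\phi(\xi+l)=1$. The latter means that $\phi(0)=1$ and $\phi(l)=0$ for all other integers $l$. Since $\sin\theta(1-\xi)=\sin\theta(\xi)$ on $[0,1]$,
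$$
\phi'(0)=-2\pi\int_0^1\xi\sin\theta(\xi)\,d\xi=-\pi\int_0^1\sin\theta(\xi)\,d\xi=0.
$$

Set $\psi(x)=2\phi(2x)-\phi(x)$. Then $\psi=\phi$ on $\Z$ and $\psi'(0)=0$. Expanding $\varphi\in V_1$ in the translates of $\phi(2\,\cdot)$ shows that $\varphi(0)=2\int\varphi(x)\phi(2x)\,dx$. Therefore $\int\phi(x-l)\psi(x)\,dx=0$ for all $l$, and then $\int\psi(x-l)\psi(x)\,dx=\psi(-l)$. So the integer translates of $\psi$ are orthonormal and lie in $V_1\ominus V_0$. It follows that $\widehat\psi$ is a unimodular periodic multiple of the Fourier transform of the standard wavelet of the MRA. Thus $\psi$ is an orthonormal wavelet.

The expansion of $-\delta'$ in this basis is
\begin{equation}\label{null}
\sum_{l\in\Z}\phi'(-l)\phi(x-l)+\sum_{j\ge0}\sum_{l\in\Z}4^j\psi'(-l)\psi(2^jx-l).
\end{equation}
It is nontrivial, since it converges to $-\delta'$ as a distribution. At $x=0$ every term vanishes. The moduli of the terms on level $j$ have sum at most $C4^j(1+2^j|x|)^{-3}$. Hence $\|S_j\|_\infty=O(4^j)$, and the series converges absolutely for $x\ne0$. Its sum there is zero, by localization. In $\R^n$, take \eqref{null} in the variable $x_1$ and multiply level $j$ by $\prod_{i=2}^n\sum_l\phi(2^jx_i-l)=1$, using $j=0$ for the first sum.
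\end{proof}

Our last result says that, for a band-limited MRA in one variable, derivatives of point masses are the only obstruction to uniqueness among all tempered distributions.

\begin{theorem}\label{band}
Suppose that $n=1$ and $\widehat\phi\in\mathcal D(\R)$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] For some $k\ge0$ and $y\in\R$, the expansion $\{q_j\delta_y^{(k)}\}$ converges to zero everywhere.
\item[(b)] Whenever $f\in\mathcal S'(\R)$ and $\{q_jf\}$ converges at every point to a finite function $g\in L^1_{loc}(\R)$, we have $f=g$.
\end{itemize}
Set $D_k(y)=\sum_l\phi(y-l)\overline{\phi^{(k)}(y-l)}$. Then (a) holds if and only if there are $k$ and $y$ such that $D_k(2^jy)=0$ for all $j\ge0$.
\end{theorem}

\begin{proof}
We have $(q_j\delta_y^{(k)})(y)=(-1)^k2^{j(k+1)}D_k(2^jy)$. By localization, the condition on $D_k$ implies (a), and (a) excludes (b).

Suppose that (b) fails for $f$. We have $q_jf\to f$ in $\mathcal S'(\R)$ \cite[Cor.~3.4]{KV}, and $\{q_jf\}\in\mathcal M_\beta$ for some $\beta\geq1$. Choose $r>\beta$ and argue as in Section \ref{sub}, with $E=\emptyset$. Since $f\neq g$, the singular set is nonempty for some ball $U$. Lemma \ref{blow}, applied to \eqref{extremal}, gives $u\ne0$ such that every $q_mu$ vanishes on $\supp u$. The $q_mu$ are band-limited, hence entire, and they are not all zero. So $\supp u$ is discrete. Near one of its points $y_0$ we have $u=\sum_{i\le k}c_i\delta_{y_0}^{(i)}$, with $c_k\ne0$. By localization,
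$$
0=(q_mu)(y_0)=(-1)^kc_k2^{m(k+1)}D_k(2^my_0)+O(2^{mk}).
$$
Thus $D_k(2^my_0)\to0$. As $D_k$ is continuous and $1$-periodic, any limit point $y$ of $\{2^my_0\}$ modulo $1$ satisfies $D_k(2^jy)=0$ for all $j\ge0$.
\end{proof}

\begin{example}
Both alternatives occur. Let $\phi$ be a classical Meyer scaling function, so that \eqref{meyer} holds with $\widehat\phi$ even and nonnegative. By Poisson's summation formula, $D_k(y)$ is a nonzero multiple of $\sin2\pi y$ for odd $k$, and of $a_k+2b_k\cos2\pi y$ for even $k$, where
$$
a_k=\int\xi^k\widehat\phi(\xi)^2\,d\xi>0,\qquad b_k=\int\xi^k\widehat\phi(\xi)\widehat\phi(\xi-1)\,d\xi>0.
$$
Hence (a) holds, with $k=1$ and $y=0$.

Now let $0<a\le1/4$. The translate $\phi(\cdot-a)$ also satisfies \eqref{meyer}, and for it $D_k$ is replaced by $D_k(\cdot-a)$. This function has at most two zeros modulo $1$, and $0$ is not one of them. If there are two, their difference is $1/2$ or their sum is $2a$ modulo $1$, so they are not $1/3$ and $2/3$. The zero set therefore contains no cycle of the doubling map, and hence no forward orbit. For this translated Meyer MRA, the theorems of Cantor and de la Vall\'ee Poussin, in the form (b), hold for all tempered distributions.
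\end{example}

\end{document}
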